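\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\out}{out}

\title{Nearly Tight Bounds for Dynamic Distributed Task Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of $n$ agents, with no memory and no communication, must divide themselves among $k$ tasks according to a demand vector. The \emph{switching cost} is the largest number of agents that change tasks when one unit of demand moves. Su and Wein proved lower bounds of 3 and 4 on this cost. Later work gave unbounded lower bounds when tasks outnumber agents, but when agents outnumber tasks the best lower bound remained 3.

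We prove a lower bound of $\Omega(\log k/\log\log k)$ for every $n\ge k$, and we show that it is tight once $n$ exceeds a fixed power of $k$. We also improve the general upper bound from $O(\log n\log(nk))$ to $O(\log n\log^*k)$, and show that the optimal cost is $\Theta(\log n)$ when $n\le k\le n^{O(1)}$. The lower bound combines an encoding argument with the Lov\'asz local lemma and Sperner's lemma.
\end{abstract}

\section{Introduction}

In distributed task allocation, agents must arrange themselves so that every task receives the number of agents it needs. Demands change over time and reassigning an agent is expensive, so a small change in demand should move few agents. Su, Su, Dornhaus, and Lynch~\cite{SSDL}, motivated by ant colonies, asked how well this can be done when each agent's choice depends only on its identity and the current demands. The same question arises for history-independent storage, with memory slots in the role of agents. We determine the answer up to a $\log\log k$ factor for all $n$ and $k$, and up to a constant factor in two wide ranges.

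\subsection{Problem Statement}

There are $n\ge2$ agents and $k\ge2$ tasks. A \emph{demand vector} is a vector $v\in\Z_{\ge0}^k$ with sum $n$. Two demand vectors are \emph{adjacent} if their $\ell_1$ distance is 2. An \emph{allocation rule} consists of functions $f_1,\dots,f_n$ from demand vectors to $[k]$ such that, for all $v$ and $i$, exactly $v_i$ agents $a$ have $f_a(v)=i$. Its \emph{maximum switching cost} is the maximum, over adjacent $v,v'$, of the number of agents with $f_a(v)\ne f_a(v')$. Let $D(n,k)$ be the smallest maximum switching cost of any rule.

\subsection{Past Work}

Su, Su, Dornhaus, and Lynch~\cite{SSDL} showed that $D(n,k)\le k-1$, and that $D(n,k)\geq 2$ for $k\ge3$. Su and Wein~\cite{SW} proved that $D(n,k)\ge3$ for $n\ge3$ and $k\ge5$. They also proved that $D(n,k)\ge4$ when $n\ge5$ and $k$ is at least a tower of height about $n$.

Berger, Kuszmaul, Polak, Tidor, and Wein~\cite{BKPTW} proved that $D(n,k)=O(\log n\log(nk))$, and that $D(n,k)=n$ when $k$ is at least a tower of height $\Omega(n)$. They pointed out the resulting gap, between $\log^*k$ and polylogarithmic, in the dependence on $k$.

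For randomized history-independent allocation of keys to $n$ slots, a fraction $\eps\ge1/n$ of which stay empty, Kuszmaul~\cite{Kus} achieved expected switching cost $O(\log\eps^{-1})$. Li, Liang, Yu, and Zhou~\cite{LLYZ} proved a matching lower bound for universes of size at least $3n$. Their result implies $D(n,k)=\Omega(\log n)$ for $k>3n$.

Each of the unbounded lower bounds uses demand vectors in which the tasks have demand 0 or 1, and so needs more tasks than agents. For $n\gg k$ we know of no improvement on the bound of 3. In particular, it was open whether constant switching cost can be achieved for every $k$ by taking enough agents.

\subsection{Our results}

Our main result shows that it cannot.

\begin{theorem}\label{thm:lower}
For all $n,k\ge2$,
\[
D(n,k)=\Omega\left(\frac{\log\min\{n,k\}}{\log\big(2+\min\{n/k,\ \log k\}\big)}\right).
\]
In particular, $D(n,k)=\Omega(\log k/\log\log k)$ for every $n\ge k\ge4$.
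\end{theorem}

For $k\ge n$ this is $\Omega(\log n)$, which is essentially the bound of~\cite{LLYZ}. The new content is the range $n\gg k$. There the $\log\log k$ in the denominator is necessary.

\begin{theorem}\label{thm:many}
There is a constant $c_0$ such that $D(n,k)=O(\log k/\log\log k)$ whenever $k\ge4$ and $n\ge k^{c_0}$.
\end{theorem}

Our last theorem covers the other parameters. It shows that the dependence on $k$ is at most $\log^*k$. Here $\log^*x=0$ for $x\le1$.

\begin{theorem}\label{thm:rest}
For all $n,k\ge2$, we have $D(n,k)=O\big(\log n\cdot(1+\log^*(\log k/\log n))\big)$.
\end{theorem}

Together these give the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Range & Previous lower bound & Previous upper bound & This paper\\ \hline
$n\ge k^{c_0}$ & $3$ & $\min\{k-1,O(\log^2n)\}$ & $\Theta(\log k/\log\log k)$\\
$k\le n\le k^{c_0}$ & $3$ & $O(\log^2k)$ & $\Omega(\log k/\log\log k)$, $O(\log k)$\\
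$3n<k\le n^{O(1)}$ & $\Omega(\log n)$ & $O(\log^2n)$ & $\Theta(\log n)$\\
$k>3n$ & $\Omega(\log n)$ & $O(\log n\log k)$ & $O(\log n\log^*k)$
\end{tabular}
\end{center}

Two gaps remain: a factor of at most $\log\log k$ when $k\ll n<k^{c_0}$, and a factor of at most $\log^*k$ when $k$ is superpolynomial in $n$. Our constants are large, so we do not improve on~\cite{SW} for small $k$.

\subsection{Our techniques}

\subsubsection{The lower bound}

Suppose that we retire $m$ unit demands and introduce $m$ new ones in some order. The final allocation does not depend on the order. If every task has small demand and few agents move, one can nevertheless recover most of the order by following chains of displaced agents, which is a contradiction. This idea, and the accounting over a tree of time intervals, come from~\cite{LLYZ}.

Su and Wein~\cite{SW} identified the obstacle that appears for large $n$. A task with large demand can act as an intermediate task, releasing one agent and absorbing another, and this makes cost 2 possible on a large set of demand vectors. Their proof of the bound 3 finds the intermediate task and drains it. A rule with larger cost can use many intermediate tasks, choose different ones at different time scales, and replace them gradually as they drain.

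We handle all of them at once by topology. We label each vector of background demands with a task that is heavily used there as an intermediate. Such a task is non-empty, so Sperner's lemma gives a short path of background vectors with distinct labels. A short path cannot have many different heavily used tasks, so at most of its points there is none. The location of this path depends on the order being tested. We therefore first use the local lemma to choose a hard order at every location, varying slowly from one location to the next.

\subsubsection{The upper bounds}

Both upper bounds route units of demand through a sorting network, where adding one unit changes the occupancy of one wire per layer. Following a single discrepancy through successive stages is also the method of~\cite{BKPTW}. For $n\gg k$, we first place all but $k^{O(1)}$ agents at constant cost, by rounding a continuous rule. We then use groups of about $\sqrt{\log k}$ placed agents with a common task to simulate gates of that width at constant cost. For large $k$, we shrink the set of wires by the down-shifting operation of extremal set theory.

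\section{Problem reformulation}

\subsection{Notation}

Logarithms are in base 2, $x^+=\max\{x,0\}$, and $\one_S$ is the indicator vector of $S$. Let $\dist(v,v')=\frac12\|v-v'\|_1$. As in~\cite{SW}, we regard a rule as a map to strings, $f(v)=f_1(v)\cdots f_n(v)$. It has maximum switching cost at most $D$ exactly when $f(v)$ and $f(v')$ always differ in at most $D\cdot\dist(v,v')$ positions.

Let $\out_r(v,v')$ be the number of agents $a$ with $f_a(v)=r\ne f_a(v')$. For a rule of cost $D$,
\begin{equation}\label{eq:out}
\out_r(v,v')\le v_r\qquad\text{and}\qquad\sum_r\out_r(v,v')\le D\cdot\dist(v,v').
\end{equation}

\subsection{Tools}

\paragraph{The local lemma~\cite{AS}.} Consider finitely many events, each determined by some of a family of independent random variables. Suppose each has probability at most $q$ and shares variables with at most $d$ others. If $eq(d+1)\le1$, then with positive probability none of them occurs.

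\paragraph{Sperner's lemma.} Let $t,N\ge1$ and $\mathcal B=\{b\in\Z_{\ge0}^{\{0,\dots,t\}}:\sum_rb_r=N\}$. In the coordinates $u_i=b_0+\dots+b_{i-1}$, $i\in[t]$, the cells of the standard triangulation of this simplex have vertices $u,\ u+e_{\tau(1)},\ \dots,\ u+e_{\tau(1)}+\dots+e_{\tau(t)}$, where $\tau$ is a permutation. Define the \emph{type} of a vertex as $\sum_iu_i\bmod(t+1)$. Each cell has one vertex of each type. Two vertices of a cell with consecutive types differ in $u$ by a unit vector or the all-ones vector, so they are at $\ell_1$ distance 2 in $b$. Sperner's lemma therefore takes the following form.

\begin{lemma}\label{lem:sperner}
Give each $b\in\mathcal B$ a label $r$ with $b_r>0$. Then there are $b^0,\dots,b^t\in\mathcal B$ with distinct labels such that $b^p$ has type $p$ and $\dist(b^{p-1},b^p)=1$ for all $p\in[t]$.
\end{lemma}

\paragraph{Sorting networks.} A layer of a network of $F$-sorters partitions the wires into gates of at most $F$ wires, and each gate sorts its inputs. There are sorting networks on $N$ wires of depth $O(\log N)$ with $F=2$~\cite{AKS}. For $N\ge F$ there are such networks of depth at most $(48+o(1))\log_FN+115$, where $o(1)\to0$ as $F\to\infty$~\cite{Chv}. We apply them to occupancy patterns, with occupied wires sorted first.

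\section{The lower bound}

In this section we prove Theorem~\ref{thm:lower}. Fix a rule $f$ with maximum switching cost $D\ge1$. Let $L$ be the largest integer with $4L^22^L\le\min\{n,k\}$. We may assume that $L$ exceeds any given constant, and then $L=\Theta(\log\min\{n,k\})$. Put
\[
t=2^L,\qquad w=L^2,\qquad m=tw.
\]

\subsection{Proof framework}

Fix disjoint sets of tasks $X$, $Y$, $U$ with $|X|=|Y|=m$ and $|U|=t+1$. We call their elements \emph{sources}, \emph{sinks}, and \emph{reservoirs}. Partition $X$ into blocks $X_1,\dots,X_t$ of size $w$. A \emph{base} is a vector in $\Z_{\ge0}^k$ with sum $n-m$ that is zero on $X\cup Y$. An \emph{order} is a bijection $\sigma:[m]\to Y$. Its $p$th block is $Y_p=\sigma(\{(p-1)w+1,\dots,pw\})$.

The dyadic intervals $I=(\alpha,\beta]=\{\alpha+1,\dots,\beta\}$ of $[t]$ form a binary tree with $L+1$ levels. Below, ``interval'' always means a dyadic interval.

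We study walks that replace $X_p$ by $Y_p$ at step $p$, up to a small perturbation. An order is easy if, along such a walk, tasks rarely lose more than $C$ agents over any interval.

\begin{definition}[easy order]\label{def:easy}
Let $C\ge1$ be an integer. An order is \emph{$C$-easy at the base $b$} if there are integer vectors $\eps_1,\dots,\eps_t$, each supported on $X\cup Y\cup U$ and with sum zero, such that:
\begin{enumerate}
\item $\sum_p\|\eps_p\|_1\le20t$;
\item $Z_0=b+\one_X$ and $Z_p=Z_{p-1}-\one_{X_p}+\one_{Y_p}+\eps_p$, for $p\in[t]$, are demand vectors;
\item $\sum_{(\alpha,\beta]}\sum_r\big(\out_r(Z_\alpha,Z_\beta)-C\big)^+\le6Dt(L+1)$.
\end{enumerate}
\end{definition}

Step 1 shows that easy orders are rare.

\begin{lemma}\label{lem:count}
If $D\log(C+1)\le L/1200$, then at every base, the fraction of orders that are $C$-easy is at most $2^{-mL/2}$.
\end{lemma}

This already gives one half of the theorem. Let $C=\lceil2n/k\rceil$. At least $k/2$ tasks lie outside $X\cup Y$, so some base has all entries at most $C$. By~\eqref{eq:out}, every order is $C$-easy at this base, with all $\eps_p=0$. Hence
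\begin{equation}\label{eq:half}
D>\frac{L}{1200\log(\lceil2n/k\rceil+1)}.
\end{equation}

For the other half, let $\mathcal B$ be the set of bases supported on $U$. We identify $U$ with $\{0,\dots,t\}$. Call a family of orders $(\sigma_b)_{b\in\mathcal B}$ \emph{slowly varying} if $\sigma_b$ and $\sigma_{b'}$ differ in at most 6 positions whenever $\dist(b,b')=1$. Steps 2 and 3 prove the next two lemmas.

\begin{lemma}\label{lem:field}
If $D\log(C+1)\le L/1200$, there is a slowly varying family in which no $\sigma_b$ is $C$-easy at $b$.
\end{lemma}

\begin{lemma}\label{lem:find}
If $D\le L$, then in every slowly varying family some $\sigma_b$ is $L^7$-easy at $b$.
\end{lemma}

\paragraph{These lemmas imply Theorem~\ref{thm:lower}.} Taking $C=L^7$, Lemmas~\ref{lem:field} and~\ref{lem:find} show that $D>L/(1200\log(L^7+1))$. Since $L\le\log k$, this bound and~\eqref{eq:half} give the theorem.

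\subsection{Step 1: Counting argument}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $b$ and $\eps_1,\dots,\eps_t$ as in Definition~\ref{def:easy}(1). We bound the number of ordered partitions $(Y_1,\dots,Y_t)$ that satisfy conditions (2) and (3) by encoding each one. Write $Y_I=\bigcup_{p\in I}Y_p$.

\paragraph{Graphs.} For $I=(\alpha,\beta]$, define a directed multigraph $G_I$ on the tasks and one extra vertex $*$. It has three kinds of arcs.
\begin{itemize}
\item Each agent $a$ with $f_a(Z_\alpha)\ne f_a(Z_\beta)$ gives an \emph{agent arc} $f_a(Z_\alpha)\to f_a(Z_\beta)$, named by $a$.
\item Each $p\in I$ gives \emph{removal arcs}: one arc $*\to x$ for each $x\in X_p$, and $(-\eps_p(r))^+$ arcs $*\to r$ for each task $r$.
\item Each $p\in I$ gives \emph{addition arcs}: one arc $y\to*$ for each $y\in Y_p$, and $\eps_p(r)^+$ arcs $r\to*$ for each task $r$.
\end{itemize}
The arc for $y\in Y_p$ is named by $y$ alone. All other removal and addition arcs have fixed names that include their step $p$. Thus $G_I$, with its names, is determined by $Z_\alpha$, $Z_\beta$, and $Y_I$. At every task the in-degree equals the out-degree, since the net number of arriving agents equals the change in demand.

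Let $I$ have children $J$ and $J'$. An arc of $G_J$ or $G_{J'}$ \emph{survives} unless it is the arc of an agent that has arcs in both graphs. A surviving arc is also an arc of $G_I$, with the same endpoints. Let $\kappa_I$ be the number of agents with arcs in both graphs. Then $2\kappa_I$ arcs do not survive, and all but at most $\kappa_I$ arcs of $G_I$ are surviving arcs.

The graphs of the leaves have at most $D(m+10t)\le2Dm$ agent arcs in total. Passing from $J,J'$ to $I$ reduces the number of agent arcs by at least $\kappa_I$. Therefore
\begin{equation}\label{eq:kappa}
\sum_I\kappa_I\le2Dm.
\end{equation}
Also, each $G_I$ has at most $2Dm$ agent arcs, $2m$ removal arcs, and $2m$ addition arcs.

\paragraph{Links.} For each $I$ and each task, we choose a bijection from the arcs entering that task to the arcs leaving it. We call the matched pairs \emph{links}, and speak of successors and predecessors of arcs. At a leaf the choice is arbitrary. At an internal interval $I$, we \emph{keep} every link of a child whose two arcs both survive, and complete the bijections arbitrarily. The links added in this completion are \emph{new}. The first arc of a new link is either not a surviving arc, or its successor in the child did not survive. So $G_I$ has at most $3\kappa_I$ new links.

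For $y\in Y_I$, start at the arc named $y$ and follow predecessors in $G_I$. This chain ends at a removal arc, and different sinks have disjoint chains. We \emph{predict} that $y$ belongs to the child of $I$ containing the step of that removal arc. If every link of the chain was kept, all its arcs come from the same child, and the prediction is correct. Hence at most $3\kappa_I$ predictions at $I$ are wrong.

\paragraph{The encoding.} A \emph{pointer} specifies the successor or predecessor of an arc by its rank, in order of names, among the arcs leaving or entering the relevant task. We first record a successor pointer for each arc of the root graph that enters a task. Then we go through the internal intervals $I$ from the top down, and record:
\begin{itemize}
\item one bit for each $y\in Y_I$, equal to 1 if the prediction for $y$ is wrong;
\item a successor pointer and a predecessor pointer for each non-surviving arc of the two children.
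\end{itemize}
Bits and pointers are kept in two separate lists.

These lists determine the partition. The root graph is known, because $Z_0$ and $Z_t$ do not depend on the order, and the first pointers give its links. Suppose we know $Y_I$, the demand vectors at the ends of $I$, and the links of $G_I$. The predictions and bits give $Y_J$ and $Y_{J'}$. These give the demand vector at the midpoint of $I$, and so both graphs $G_J$ and $G_{J'}$. The pointers give all their links that involve a non-surviving arc. Their other links were kept and can be read from $G_I$. Continuing to the leaves, we recover every $Y_p$.

\paragraph{The number of encodings.} There are $mL$ bits, and by~\eqref{eq:kappa} at most $6Dm$ of them are 1. The number of such strings is at most
\[
16^{6Dm}(1+1/16)^{mL}\le2^{24Dm+mL/10}.
\]

There are at most $4Dm+4\sum_I\kappa_I\le12Dm$ pointers, each of value at most $4Dm$. Call a pointer \emph{large} if it exceeds $C+1$. If task $r$ has out-degree $d$ in $G_I$, it accounts for at most $2(d-C-1)^+$ large pointers in that graph. Moreover,
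\[
d\le\out_r(Z_\alpha,Z_\beta)+1+\sum_{p\in I}\eps_p(r)^+.
\]
By conditions (1) and (3), the number of large pointers is at most $2(6D+10)t(L+1)\le32Dt(L+1)$. Since $D\le L$ and $L$ is large, $(L+1)\log(4Dm)\le2L^2=2w$. Pad the pointer list with ones to length $12Dm$. The number of possible lists is at most
\[
2^{12Dm}(C+1)^{12Dm}(4Dm)^{32Dt(L+1)}\le2^{76Dm}(C+1)^{12Dm}.
\]
So there are at most $2^{mL/10+112Dm\log(C+1)}\le2^{mL/5}$ encodings.

Finally, there are at most $(6mt+1)^{20t}=2^{O(m/L)}$ choices of $\eps_1,\dots,\eps_t$. A uniform order gives a uniform partition, and the number of partitions is $m!/(w!)^t\ge(t/e)^m\ge2^{m(L-2)}$. The fraction of easy orders is thus at most $2^{mL/5+O(m/L)-m(L-2)}\le2^{-mL/2}$.
\end{proof}

\subsection{Step 2: Choosing an order at every base}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Identify $Y$ with $[m]$. If $a_j\in[j]$ are independent and uniform, the product of transpositions $(1\ a_1)(2\ a_2)\cdots(m\ a_m)$ is a uniform permutation. This is the Fisher--Yates shuffle. Changing one $a_j$ changes the product in at most 3 positions.

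For each $j\in[m]$ and $q\in\Z^U$, let $\xi(j,q)$ be an independent uniform element of $[j]$. Define $\sigma_b$ as the above product with
\[
a_j=\xi\Big(j,\ \big(\lfloor(b_r+j)/m\rfloor\big)_{r\in U}\Big).
\]
Changing one coordinate of $b$ by 1 affects the variable used for exactly one $j$. Hence the family is always slowly varying.

Each $\sigma_b$ is uniform, so it is $C$-easy at $b$ with probability at most $2^{-mL/2}$ by Lemma~\ref{lem:count}. The orders $\sigma_b$ and $\sigma_{b'}$ share a variable only if $\|b-b'\|_\infty<m$. For a given $b$, there are at most $(2m)^{t+1}=2^{O(m/L)}$ such $b'$. The local lemma now gives the result.
\end{proof}

The number of bases grows with $n$, but the dependency degree does not. This is why the final bound holds for all $n$.

\subsection{Step 3: Finding an easy order}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $C=L^7$. For $b\in\mathcal B$ and $0\le p\le t$, define the demand vector
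\[
Z(b,p)=b+\one_{X_{p+1}\cup\dots\cup X_t}+\one_{\sigma_b([pw])}.
\]
Since the family is slowly varying,
\begin{equation}\label{eq:four}
\dist(b,b')=1\quad\Longrightarrow\quad\dist\big(Z(b,p),Z(b',p)\big)\le4.
\end{equation}
For $I=(\alpha,\beta]$, let $c_r(b,I)=\out_r(Z(b,\alpha),Z(b,\beta))$. By~\eqref{eq:out}, $\sum_rc_r(b,I)\le Dw|I|$. If $\dist(b,b')=1$, then by~\eqref{eq:four} at most $8D$ agents are assigned differently at one of the two ends of $I$. So
\begin{equation}\label{eq:lip}
\sum_r|c_r(b,I)-c_r(b',I)|\le16D.
\end{equation}

\paragraph{The labeling.} Let $b$ have type $p$. Suppose there are an interval $I\ni p$ and a task $r$ with $c_r(b,I)>C$. Then we choose such a pair, label $b$ with $r$, and say that $b$ is \emph{charged} to $I$. Sources and sinks have demand at most 1 here, so~\eqref{eq:out} shows that $r$ is a reservoir with $b_r>0$. If there is no such pair, which is always so for $p=0$, we label $b$ with any $r$ such that $b_r>0$. As in the Simmons--Su protocol for fair division~\cite{Su}, the type of a vertex decides which question is asked there.

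Take $b^0,\dots,b^t$ from Lemma~\ref{lem:sperner}. Call $p\in[t]$ \emph{bad} if $b^p$ is charged, and \emph{good} otherwise. For each interval $I$, by~\eqref{eq:lip},
\[
\sum_r\max_{p\in I}c_r(b^p,I)\le Dw|I|+16D|I|\le2Dw|I|.
\]
The vertices charged to $I$ have distinct labels, and each label contributes more than $C$ to the left side. So at most $2Dw|I|/C$ vertices are charged to $I$. Summing over all intervals, the number of bad indices is at most
\begin{equation}\label{eq:bad}
2Dwt(L+1)/C\le t/w.
\end{equation}

\paragraph{The walk.} We claim that the walk $Z_p=Z(b^p,p)$ shows that $\sigma_{b^0}$ is $C$-easy at $b^0$. Let $Y_p$ be the $p$th block of $\sigma_{b^0}$, and let $Y'_p$ be the $p$th block of $\sigma_{b^{p-1}}$. Condition (2) of Definition~\ref{def:easy} holds with
\[
\eps_p=\big(Z(b^p,p)-Z(b^{p-1},p)\big)+\big(\one_{Y'_p}-\one_{Y_p}\big).
\]
By~\eqref{eq:four}, the first terms have total $\ell_1$ norm at most $8t$. The orders $\sigma_{b^0},\dots,\sigma_{b^t}$ all agree outside a set of at most $6t$ positions, so the second terms have total norm at most $12t$. This proves condition (1).

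For condition (3), first let $I=(\alpha,\beta]$ contain a good index $p$. Then $c_r(b^p,I)\le C$ for all $r$. By~\eqref{eq:four}, $Z_\alpha$ is within distance $4(p-\alpha)$ of $Z(b^p,\alpha)$, and $Z_\beta$ is within distance $4(\beta-p)$ of $Z(b^p,\beta)$. So all but $4D|I|$ agents have the same assignments in the two pairs, and
\[
\sum_r\big(\out_r(Z_\alpha,Z_\beta)-C\big)^+\le4D|I|.
\]
If instead every index of $I$ is bad, this sum is at most $D(w+4)|I|\le2Dw|I|$. By~\eqref{eq:bad}, such intervals have total length at most $t/w$ on each level. Each level therefore contributes at most $4Dt+2Dt$, which proves condition (3).
\end{proof}

\section{The $n\gg k$ regime}

In this section we prove Theorem~\ref{thm:many}. Since $D(n,k)\le k-1$, we may assume that $k$ is large.

\subsection{Proof overview}

Most of the work goes into placing all but polynomially many agents at constant cost.

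\begin{lemma}\label{lem:partial}
There are constants $c_1$ and $D_0$ such that the following holds for $n\ge k^{c_1}$. One can set aside $n_0$ \emph{spare} agents, with $1\le n_0\le k^{c_1}$, and give the other agents an assignment $\psi(v)$ for each demand vector $v$, so that:
\begin{enumerate}
\item $\psi(v)$ puts at most $v_i$ agents on each task $i$;
\item $\psi(v)$ and $\psi(v')$ differ on at most $D_0$ agents whenever $v$ and $v'$ are adjacent.
\end{enumerate}
\end{lemma}

\paragraph{Lemma~\ref{lem:partial} implies Theorem~\ref{thm:many}.}
Let $d_i(v)\ge0$ be the demand for task $i$ left unmet by $\psi(v)$, so that $\sum_id_i(v)=n_0$. Put $F=\lceil\sqrt{\log k}\,\rceil$. Take a sorting network of $F$-sorters on the wire set $[k]\times[n_0]$, of depth $\Delta=O(\log k/\log\log k)$. On input wire $(i,j)$, place a token labeled $i$ if $j\le d_i(v)$.

The network has at most $kn_0\Delta$ gates. If $c_0$ is large enough, we can give each gate its own fixed group of $kF$ non-spare agents, with all groups disjoint. By pigeonhole, $\psi(v)$ assigns $F$ agents of the group to a common task $r$. Choose $r$ and a list of $F$ such agents, by a fixed rule that looks only at $\psi(v)$ on this group.

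The gate acts as follows. If its $j$th input wire carries a token, the $j$th listed agent leaves $r$ and takes the task on that token, which is consumed. If the gate consumes $s$ tokens, it emits $s$ tokens labeled $r$ on its first $s$ output wires. This preserves, for every task, the number of agents on it plus the number of tokens labeled with it. At the end, the tokens lie on the first $n_0$ wires, and spare agent $j$ takes the task on wire $j$. All demands are then met exactly.

Now let $v$ and $v'$ be adjacent. The input occupancies differ on at most $2D_0+2$ wires. Sorting does not increase the Hamming distance between two binary strings, so the same bound holds after every layer. Call a gate \emph{disturbed} if $\psi(v)$ and $\psi(v')$ differ on its group. There are at most $D_0$ disturbed gates. An agent can change tasks only if one of the following holds:
\begin{itemize}
\item its assignment under $\psi$ changes (at most $D_0$ agents);
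\item it is listed by a disturbed gate for $v$ or for $v'$ (at most $2FD_0$ agents);
\item the wire it reads comes from a disturbed gate (at most $FD_0$ further agents);
\item the wire it reads changes occupancy (at most $(2D_0+2)\Delta$ further agents).
\end{itemize}
The switching cost is $O(F+\Delta)=O(\log k/\log\log k)$. \qed

\medskip
We prove Lemma~\ref{lem:partial} by describing a continuous rule through polynomially many thresholds, and then rounding the thresholds.

\subsection{Step 1: Continuous thresholds}

Let $\mathcal P$ be the set of probability vectors on $[k]$. The next lemma is a finite version of correlated sampling by exponential clocks (see~\cite{BNS,KT}).

\begin{lemma}\label{lem:cover}
There are $m=k^{O(1)}$ and functions $z_{c,i}:\mathcal P\to[0,1]$, for $c\in[m]$ and $i\in[k]$, such that for all $p,p'\in\mathcal P$:
\begin{enumerate}
\item[(a)] $\max_iz_{c,i}(p)=1$ for every $c$;
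\item[(b)] $\frac1m\sum_cz_{c,i}(p)\le\frac k{k-1}p_i$ for every $i$;
\item[(c)] $\frac1m\sum_{c,i}|z_{c,i}(p)-z_{c,i}(p')|\le7\|p-p'\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=8k^2$, $\theta=1/(4kN)$, and $\mathcal A=\{a\in\{0,\dots,N\}^k:\|a\|_1\ge N-k\}$. Take independent exponential variables $\xi_{c,i}$ of rate 1. For $a\in\mathcal A$, let $\beta_{c,i}(a)$ be the indicator of the event
\[
a_i/\xi_{c,i}>(a_j-2)^+/\xi_{c,j}\quad\text{for all }j\ne i.
\]
Its mean is $P_i(a)=a_i/W_i(a)$, where $W_i(a)=a_i+\sum_{j\ne i}(a_j-2)^+\ge\|a\|_1-2k\ge N-3k$. By Hoeffding's inequality and a union bound, for some $m=O(\theta^{-2}k\log N)$ we can fix the $\xi_{c,i}$ so that $\bar\beta_i(a)=\frac1m\sum_c\beta_{c,i}(a)$ is within $\theta$ of $P_i(a)$ for all $a$ and $i$.

Given $p$, let $a_j=\lfloor Np_j+u_j\rfloor$ with $u$ uniform in $[0,1)^k$. Then $a\in\mathcal A$, $|a_j-Np_j|<1$, and $\mathbb E\,a_j=Np_j$. Define $z_{c,i}(p)=\mathbb E\,\beta_{c,i}(a)$.

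For (a), let $i$ maximize $(Np_i-1)/\xi_{c,i}$. The maximum is positive, since $N>k$. For every $u$ and every $j\ne i$,
\[
a_i/\xi_{c,i}>(Np_i-1)/\xi_{c,i}\ge(Np_j-1)^+/\xi_{c,j}\ge(a_j-2)^+/\xi_{c,j}.
\]
Thus $z_{c,i}(p)=1$.

For (b), note that $\bar\beta_i(a)=0$ when $a_i=0$. So $\bar\beta_i(a)\le a_i(\frac1{N-3k}+\theta)$ in all cases. Taking expectations gives at most $p_i(1+\frac3{7k}+\frac1{4k})\le\frac k{k-1}p_i$.

For (c), consider $a,a+e_j\in\mathcal A$. For fixed $i$, the indicators $\beta_{c,i}$ can only move in one direction, the same for all $c$. Their average absolute change is therefore the absolute change of $\bar\beta_i$, which is at most that of $P_i$ plus $2\theta$. Now $P_j$ changes by at most $2/N$, and each other $P_i$ changes by at most $2P_i(a)/N$. Since $\sum_iP_i(a)\le2$, the total over $i$ is at most $6/N+2k\theta\le7/N$. Round $p$ and $p'$ to $a$ and $a'$ with the same $u$, so that $\mathbb E\|a-a'\|_1=N\|p-p'\|_1$. The points $a$ and $a'$ are joined in $\mathcal A$ by $\|a-a'\|_1$ unit steps, by making all increases first. This proves (c).
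\end{proof}

\subsection{Step 2: Rounding}

If we rounded each threshold separately, many of them could jump at the same step. The next lemma staggers the jumps. Its proof gives each coordinate a share of every lattice edge by systematic sampling, and then applies McShane's extension formula~\cite{McS}.

\begin{lemma}\label{lem:round}
For positive integers $k,M,\Lambda$ there is a positive integer $E\le(2kM\Lambda)^{O(1)}$ with the following property. Suppose $g:\Z^k\to\R^M$ satisfies $\|g(v+e_i)-g(v)\|_1\le\Lambda$ for all $v,i$. Then there is $\hat g:\Z^k\to\Z^M$ with $\|\hat g(v+e_i)-\hat g(v)\|_1\le\Lambda+1$ and $g_c(v)-E\le\hat g_c(v)\le g_c(v)$ for all $v,i,c$.
\end{lemma}

\begin{proof}
Put $T=4M$, $S=2MkT(\Lambda+1)$, $\delta=1/(12M)$, and $Q=2\Lambda kS/\delta$. Let $\bar g(v)$ be the average of $g$ over $v+\{0,\dots,Q-1\}^k$, so $|\bar g_c-g_c|\le kQ\Lambda$. Let $\gamma(v,i)=\bar g(v+e_i)-\bar g(v)$. Then $\|\gamma(v,i)\|_1\le\Lambda$, and a unit step in $v$ changes $\gamma(v,i)$ by at most $2\Lambda/Q$ in $\ell_1$. Hence
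\begin{equation}\label{eq:smooth}
\|u-v\|_\infty\le S\quad\Longrightarrow\quad\|\gamma(u,i)-\gamma(v,i)\|_1\le\delta.
\end{equation}

For $0\le c\le M$, let $A_c(v,i)=\sum_{c'=1}^{c}(|\gamma_{c'}(v,i)|+1/M)$. Define the \emph{$c$-length} of the edge $\{v,v+e_i\}$ as the number of points of $\Z+v_i/T$ in $(A_{c-1}(v,i),A_c(v,i)]$. The $M$ lengths of an edge sum to at most $\Lambda+1$. Let $d_c$ be the shortest-path distance for the $c$-lengths. We claim that
\begin{equation}\label{eq:path}
d_c(u,v)\ge|\bar g_c(u)-\bar g_c(v)|-kS\Lambda.
\end{equation}

Cut a path into segments, ending each when it first reaches $\ell_\infty$ distance $S$ from its start. Along the final incomplete segment, $\bar g_c$ has net change at most $kS\Lambda$. So it suffices to show that a complete segment, say from $x$ to $y$, has $c$-length at least $|\bar g_c(x)-\bar g_c(y)|$.

Write $\gamma_i=|\gamma_c(x,i)|$ and $h_i=|x_i-y_i|$. By~\eqref{eq:smooth}, for each edge of the segment in direction $i$, the interval defining its $c$-length contains
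\[
J_i=\big(A_{c-1}(x,i)+\delta,\ A_c(x,i)-\delta\big].
\]
The segment contains edges $\{v,v+e_i\}$ for $h_i$ consecutive values of $v_i$. Any $T$ consecutive values together count all points of $\frac1T\Z$ in $J_i$. There are at least $T|J_i|-1=T(\gamma_i+7\delta)$ such points. Since $\sum_ih_i\ge S$, the $c$-length of the segment is at least
\[
\sum_i(h_i-T)(\gamma_i+7\delta)\ge\sum_ih_i(\gamma_i+\delta)+6\delta S-kT(\Lambda+1)=\sum_ih_i(\gamma_i+\delta).
\]
Applying~\eqref{eq:smooth} along a monotone path from $x$ to $y$ shows that this is at least $|\bar g_c(x)-\bar g_c(y)|$. This proves~\eqref{eq:path}.

Now define
\[
\hat g_c(v)=\min_{u\in\Z^k}\big(\lfloor\bar g_c(u)\rfloor+d_c(u,v)\big)-kQ\Lambda.
\]
By~\eqref{eq:path}, the minimum exists and lies between $\bar g_c(v)-kS\Lambda-1$ and $\bar g_c(v)$. So we can take $E=2kQ\Lambda+kS\Lambda+1$. Across an edge, $\hat g_c$ changes by at most the $c$-length, and these lengths sum to at most $\Lambda+1$.
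\end{proof}

\subsection{Step 3: Proof of Lemma~\ref{lem:partial}}

Take $m$ and $z_{c,i}$ from Lemma~\ref{lem:cover}. Take $E$ from Lemma~\ref{lem:round} with $M=mk^2$ and $\Lambda=296$. Put
\[
H=mk(kE+2),\qquad R=\lfloor(n-kH)/(mk)\rfloor.
\]
Both $E$ and $H$ are $k^{O(1)}$. For large $c_1$ we have $n\ge2kH$ and $R>E$.

\paragraph{A continuous rule.} Fix $p\in\mathcal P$. Let $x_{c,i}$ be the measure of the set of $s\in(0,1]$ for which $i$ is the first index with $s\le z_{c,i}(p)$. Let $q_i=\frac1m\sum_cx_{c,i}$. By (a), $q\in\mathcal P$, and by (b), $(k-1)q_i\le kp_i$. Define
\[
\lambda_j=1-kp_j+(k-1)q_j.
\]
The numbers $1-\lambda_j$ are non-negative and sum to 1. So $\lambda_j\in[0,1]$ and $\sum_j\lambda_j=k-1$.

For each $(c,j)\in[m]\times[k]$, take a \emph{row} $(0,R]$ with thresholds $g_{c,j,i}=R\lambda_jz_{c,i}(p)$, $i\in[k]$. Assign position $s$ of this row to the first task $i$ with $s\le g_{c,j,i}$, or to task $j$ if there is none. The total length assigned to task $i$ is
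\begin{equation}\label{eq:exact}
\sum_{c,j}R\lambda_jx_{c,i}+mR(1-\lambda_i)=mR\big((k-1)q_i+1-\lambda_i\big)=mkR\,p_i.
\end{equation}
Suppose $p$ changes by $\eta$ in $\ell_1$. By (c), $q$ changes by at most $14\eta$, and so $\lambda$ changes by at most $15k\eta$. By (b), $\sum_{c,i}z_{c,i}\le2m$. The vector of all thresholds therefore changes in $\ell_1$ by at most
\[
R(k\cdot7m\eta+15k\eta\cdot2m)\le37n\eta.
\]

\paragraph{The discrete rule.} For $v\in\Z^k$, let $y_i=(v_i-H)^+$. If $\|y\|_1<n/2$, increase $y_1$ until $\|y\|_1=n/2$. Put $p(v)=y/\|y\|_1$. A unit step in $v$ changes $y$ by at most 2, and so changes $p(v)$ by at most $8/n$. Thus the thresholds, as a function of $v$, satisfy the hypothesis of Lemma~\ref{lem:round} with $\Lambda=296$. Let $\hat g$ be the rounded thresholds.

Place one agent at each position $s=1,\dots,R-E$ of each row. The remaining agents are spare, and their number $n_0$ lies between $kH$ and $kH+mk(E+1)$. Let $\psi(v)$ assign agents as the continuous rule does, but using $\hat g(v)$. An agent changes tasks only when a threshold in its row crosses its position. So part (2) of the lemma holds with $D_0=2(\Lambda+1)$.

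For part (1), let $v$ be a demand vector. Then $\sum_i(v_i-H)^+\ge n-kH\ge\max\{n/2,mkR\}$. Hence $y_1$ was not increased, and $mkR\,p_i\le(v_i-H)^+$ for all $i$.

Suppose $v_i>H$. In each row, the continuous rule gives task $i$ at most two intervals, and rounding affects at most $kE$ agents. By~\eqref{eq:exact}, task $i$ receives at most $mkR\,p_i+mk(kE+2)\le v_i$ agents.

Suppose $v_i\le H$, so that $p_i=0$. By (b), all $z_{c,i}$ vanish, so all $\hat g_{c,j,i}\le0$. Also $\lambda_i=1$, so by (a) each row $(c,i)$ has a rounded threshold of at least $R-E$, which covers all its agents. Task $i$ therefore receives no agents. \qed

\section{The remaining parameter regime}

In this section we prove Theorem~\ref{thm:rest}.

\subsection{Preliminaries}

Each wire carries at most one token. A \emph{comparator} has two wires, one of which is \emph{preferred}. If exactly one of them carries a token, the token goes to the preferred wire. Otherwise nothing moves. On occupancies this is an ordinary 2-sorter.

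We compare two runs of a network of comparators, where the second input is the first with one token added.

\begin{lemma}\label{lem:collide}
After each layer, the occupied wires of the second run are those of the first together with one \emph{extra} wire. Call it a \emph{collision} when the extra wire enters a comparator whose other wire is occupied. If there are $s$ collisions, the runs end with different tokens on at most $s$ of the wires that are occupied in both.
\end{lemma}

\begin{proof}
A comparator that avoids the extra wire permutes its wires in the same way in both runs. Consider the comparator containing the extra wire. If its other wire is empty, the preferred wire becomes the extra wire, and no other token is affected. In a collision, the non-preferred wire becomes the extra wire, and the number of disagreements increases by at most one.
\end{proof}

The \emph{shifting network} has wire set $\{0,1\}^K$ and $K$ layers. Layer $i$ joins each pair of words that differ only in bit $i$, and prefers the word in which this bit is 0. It performs the down-shift of Alon~\cite{Alon} and Frankl~\cite{Frankl}. Although its depth is $K$, it causes few collisions.

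\begin{lemma}\label{lem:shift}
With at most $n$ tokens, every occupied output wire of the shifting network has at most $\log n$ ones. If the second run has at most $n$ tokens, there are at most $\log n$ collisions.
\end{lemma}

\begin{proof}
Let $x_i=0$. After layer $i$, the wire $x$ is occupied if at least one of $x,x+e_i$ was occupied before, and $x+e_i$ is occupied if both were. So layer $i$ makes the occupied set closed under clearing bit $i$, and it preserves closure under clearing any other bit. The final occupied set is therefore closed under clearing bits. If it contains a word with $s$ ones, then $2^s\le n$.

In layer $i$, bit $i$ of the extra wire becomes 1 if there is a collision, and 0 otherwise. Later layers do not change this bit. So the number of collisions equals the number of ones in the final extra wire.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rest}}

As in~\cite{BKPTW}, we represent a demand vector $v$ by the set $\{(i,j):j\le v_i\}\subseteq[k]\times[n]$. Put a token labeled $i$ on each wire $(i,j)$ of this set. Name the wires by distinct words of length $K=\lceil\log(nk)\rceil$, and let $h=\lceil\log n\rceil$.

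While $K>8h$, apply the shifting network. By Lemma~\ref{lem:shift}, only words with at most $h$ ones can then be occupied, and there are at most $(eK/h)^h$ of these. Rename them, by a fixed injection, with words of length $K'=\lceil h\log(eK/h)\rceil$, and repeat with $K'$ in place of $K$.

For $x=K/(8h)$, one round replaces $x$ by at most $(\log x+6)/8\le\max\{1,\log x\}$. Initially $K/h\le2+\log k/\log n$. So the number of rounds is $O(1+\log^*(\log k/\log n))$.

At the end there are at most $2^{8h}$ wires. Apply a sorting network of depth $O(h)$, which brings the tokens to the first $n$ wires. Agent $a$ takes the task of the token on wire $a$. This defines an allocation rule.

Let $v$ and $v'$ be adjacent. Their inputs are obtained from a common set of $n-1$ tokens by adding one token each. Compare each with the run on the common set, which ends on the first $n-1$ wires. There are at most $h$ collisions in each shifting round and $O(h)$ in the sorting network. Renaming wires creates no disagreements. If $s$ bounds the total number of collisions in each comparison, Lemma~\ref{lem:collide} shows that $f(v)$ and $f(v')$ differ in at most $2s+1$ positions. This is $O\big(\log n\cdot(1+\log^*(\log k/\log n))\big)$. \qed

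\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3:1--19, 1983.
\bibitem{Alon} N.~Alon. On the density of sets of vectors. \emph{Discrete Mathematics}, 46:199--202, 1983.
\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{BKPTW} A.~Berger, W.~Kuszmaul, A.~Polak, J.~Tidor, and N.~Wein. Memoryless worker-task assignment with polylogarithmic switching cost. In \emph{ICALP}, 2022. arXiv:2008.10709.
\bibitem{BNS} N.~Buchbinder, J.~Naor, and R.~Schwartz. Simplex partitioning via exponential clocks and the multiway cut problem. In \emph{STOC}, 2013.
\bibitem{Chv} V.~Chv\'atal. Lecture notes on the new AKS sorting network. Technical report, Rutgers University, 1992. doi:10.7282/T379487B.
\bibitem{Frankl} P.~Frankl. On the trace of finite sets. \emph{Journal of Combinatorial Theory, Series A}, 34:41--45, 1983.
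\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{Journal of the ACM}, 49:616--639, 2002.
\bibitem{Kus} W.~Kuszmaul. Strongly history-independent storage allocation: new upper and lower bounds. In \emph{FOCS}, 2023.
\bibitem{LLYZ} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Tight cell-probe lower bounds for dynamic succinct dictionaries. In \emph{FOCS}, 2023. arXiv:2306.02253.
\bibitem{McS} E.~J.~McShane. Extension of range of functions. \emph{Bulletin of the AMS}, 40:837--842, 1934.
\bibitem{Su} F.~E.~Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 106:930--942, 1999.
\bibitem{SSDL} H.-H.~Su, L.~Su, A.~Dornhaus, and N.~Lynch. Ant-inspired dynamic task allocation via gossiping. In \emph{SSS}, pages 157--171, 2017.
\bibitem{SW} H.-H.~Su and N.~Wein. Lower bounds for dynamic distributed task allocation. In \emph{ICALP}, 2020. arXiv:2006.16898.
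\end{thebibliography}

\end{document}
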